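# Untangling the Dimension and Parity of a Top Partner's Photon Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy top-like quark $T$ may couple to the photon through a magnetic dipole, an electric dipole, a charge radius or an anapole moment, and a mass peak would not reveal which. For a 1 TeV quark and 300 fb$^{-1}$, the existing analysis separates dimension-5 from dimension-6 operators at signal cross sections above about 0.1 fb. It does not separate operators of equal dimension. We show analytically that its dimension-5 signal is accompanied by a $t\gamma$ resonance over 2000 times larger. With the published $t\gamma$ sensitivity, this lowers the threshold to 0.01 fb, up to one efficiency ratio. We also show that all four operators of definite parity can be separated with unpolarized beams, and we bound the number of events required at parton level.

## Introduction

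The discovery of a new particle would leave open the nature of its interactions, since different theories can lead to nearly the same excess [1]. Top partners with electromagnetic form factors are a clear example: four operators all give a peak in the mass of a top quark and a lepton pair.

Tong *et al.* [2] estimated the LHC sensitivity to a singly produced $T\to t\gamma$ resonance. Wu *et al.* [3] then studied $q\bar q\to\gamma^*\to T\bar u$ with $T\to t\ell^+\ell^-$. Their neural network separates dimension-5 from dimension-6 operators at 95% confidence level (CL) above about 0.1 fb, for $m_T=1$ TeV and 300 fb$^{-1}$ at 13 TeV. They mentioned real photons as a further handle without quantifying it. They left operators of equal dimension unresolved, suggesting angular correlations or polarized beams. Later work constrains radiative decays of pair-produced partners [4,5], and the top polarization is known to measure the chirality of a partner's coupling [6]. To our knowledge, the discrimination of Ref. [3] has not been improved.

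Our decay observables have their origin in hadron physics. Feinberg [7] proposed measuring the $\Sigma^0$–$\Lambda$ relative parity with the Dalitz pair spectrum [8], and Byers and Burkhardt [9] proposed using polarization correlations. The general polarized distribution is known [10,11]. The sum rule below is a combination of its coefficients, and Blake and Kreps [10] use a related combination to separate transverse vector and axial contributions.

In this paper, we derive lower bounds on the $t\gamma$ rate and on the polarization of $T$ that need no numerical parton distribution functions (PDFs). The first lowers the threshold of Ref. [3] tenfold. The second, with a bound on the separation power that holds for all form factors and masses, resolves the operators of equal dimension. All calculations are analytic, and no simulation is performed.

The next section defines the models and gives their amplitudes. We then derive the sensitivity, discuss its limitations, and conclude.

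## Models

Ref. [3] uses the interactions

$$\mu_i\,\bar T\sigma^{\mu\nu}u_{R,i}F_{\mu\nu},\qquad b_i\,\bar T\gamma^\mu u_{R,i}\,\partial^\nu F_{\mu\nu},\tag{1}$$

and defines the electric dipole and anapole models by inserting $\gamma^5$ before $u_{R,i}$. Since $\gamma^5u_R=u_R$, this returns the same two Lagrangians. As written, the models of equal dimension cannot be separated by any experiment, even with polarized beams.

The question becomes physical when the top field carries no chiral projector:

$$\mathcal L_t=\bar T\sigma^{\mu\nu}(\mu+d\gamma^5)\,t\,F_{\mu\nu}+\bar T\gamma^\mu(b+a\gamma^5)\,t\,\partial^\nu F_{\mu\nu}+\text{h.c.}\tag{2}$$

With positive masses $M\equiv m_T$ and $m\equiv m_t$, the magnetic dipole (MDM, $\mu$) and charge radius (CR, $b$) correspond to even relative parity. The electric dipole (EDM, $d$) and anapole ($a$) correspond to odd relative parity. The models of Ref. [3] are the mixtures $\mu=d$ and $a=b$.

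For production we keep Eq. (1) with $i=u$. We work at tree level with narrow $T$ and top widths, massless partons, $\alpha=1/128$ and one common factorization scale. Leptons are $e$ and $\mu$, and are massless except in Eq. (11).

*Decay.* In the $T$ rest frame, let the top move along $z$ with energy $E$ and momentum $r$. Let $q$ be the dilepton momentum and define

$$\lambda_\pm=(M\pm m)^2-q^2=2M(E\pm m),\qquad v=q^2/(M-m)^2 .$$

In the Dirac representation, with rest-frame spinors $\chi,\xi$ and $2\times2$ blocks $\Gamma_{jk}$,

$$\bar u_t\Gamma u_T=\xi^\dagger\big(\sqrt{\lambda_+}\,\Gamma_{11}-\sqrt{\lambda_-}\,\sigma_z\Gamma_{21}\big)\chi\equiv\xi^\dagger A\chi .$$

The vertices are $\Gamma=(\gamma\cdot\epsilon)(\gamma\cdot q)$ and $\Gamma=q^2\,\gamma\cdot\epsilon$, each with or without $\gamma^5$. The longitudinal polarization vector is $(-r,0,0,M-E)/\sqrt{q^2}$. Using $r\sqrt{\lambda_\pm}=(E\pm m)\sqrt{\lambda_\mp}$, we find

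$$A(\boldsymbol\epsilon)=\sigma_z\big[h_\perp^+(\epsilon_x\sigma_x+\epsilon_y\sigma_y)+h_0^+\epsilon_z\sigma_z\big]+h_\perp^-(\epsilon_x\sigma_x+\epsilon_y\sigma_y)+h_0^-\epsilon_z\sigma_z .\tag{3}$$

Here $\boldsymbol\epsilon$ is the photon polarization in the dilepton rest frame and the superscript is the parity. The coefficients are in Table I and agree with the standard helicity amplitudes [11]. Angular momentum conservation allows only four amplitudes, so Eq. (3) also covers arbitrary form factors.

**Table I.** Decay amplitudes, up to a constant in each row.

| Operator | Parity | $h_\perp$ | $h_0$ |
|---|---|---|---|
| MDM | $+$ | $(M+m)\sqrt{\lambda_-}$ | $\sqrt{q^2\lambda_-}$ |
| EDM | $-$ | $(M-m)\sqrt{\lambda_+}$ | $\sqrt{q^2\lambda_+}$ |
| CR | $+$ | $q^2\sqrt{\lambda_-}$ | $(M+m)\sqrt{q^2\lambda_-}$ |
| Anapole | $-$ | $q^2\sqrt{\lambda_+}$ | $(M-m)\sqrt{q^2\lambda_+}$ |

*Production.* Let $p$ and $\zeta$ be the momentum and spin vector of $T$, and let $k$ be the momentum of the $u$ leg. The other quark line has charge $e_q$ and momenta $k_1,k_2$. For one helicity its current is $\gamma\cdot J=2(|1\rangle[2|+|2]\langle1|)$. The dimension-5 and dimension-6 amplitudes are then proportional to $(\bar u_T|1\rangle)\langle1k\rangle/\langle12\rangle$ and $(\bar u_T|2])\langle1k\rangle$. The other helicity exchanges $1\leftrightarrow2$. With $p_\pm=p\pm M\zeta$, the squared amplitudes are proportional to

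$$F_5=\frac{(p_-\cdot k_1)(k\cdot k_1)+(1\leftrightarrow2)}{k_1\cdot k_2},\qquad F_6=(p_+\cdot k_1)(k\cdot k_2)+(1\leftrightarrow2).\tag{4}$$

These hold in every crossed channel, with all energies positive.

## Experimental Sensitivity

We need three ingredients: the size of the $t\gamma$ signal, the polarization of $T$, and the transfer of that polarization to the top quark.

*The accompanying $t\gamma$ resonance.* Let $\sigma_{\ell\ell}$ be the cross section of the signal in Fig. 1 of Ref. [3], namely annihilation followed by $T\to t\ell^+\ell^-$, summed over both charges of $T$. The same coupling produces $T$ by photon exchange, $uq\to Tq$. At small momentum transfer $Q$, this is resonant $\gamma u$ fusion with an equivalent photon [12].

Put $z=M^2/\hat s$. For annihilation at center-of-mass angle $\Theta$, with $C=\cos\Theta$,

$$k\cdot k_{1,2}=\tfrac14\hat s(1-z)(1\pm C),\qquad p\cdot k_i=\tfrac12\hat s-k\cdot k_i,\qquad k_1\cdot k_2=\tfrac12\hat s .$$

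For exchange, $2k_1\cdot k_2=Q^2$ and

$$2k\cdot k_1=\hat s,\quad 2p\cdot k_1=\hat s-Q^2,\quad 2k\cdot k_2=\hat s-M^2-Q^2,\quad 2p\cdot k_2=\hat s-M^2 .$$

The spin and color factors of the two channels coincide. Thus $d\hat\sigma/d\hat t=\mathcal N F_5/\hat s^2$ with $p_-\to p$ and a common constant $\mathcal N\propto e_q^2$, which gives

$$\hat\sigma_{\rm ann}=\frac{\mathcal N}{6}(1-z)^2(1+2z),\tag{5}$$

$$\frac{d\hat\sigma_{\rm ex}}{dQ^2}=\frac{\mathcal N}{2Q^2}\Big[1+(1-z)^2-(2-z)\frac{Q^2}{\hat s}\Big],\qquad Q^2\le\hat s-M^2 .\tag{6}$$

Take $M=1$ TeV and keep only $2<Q<100$ GeV. The lower limit keeps the process perturbative. The upper limit restricts the recoil to the scale of ordinary initial-state radiation.

For $z\le0.98$ the whole window is open. Since $(2-z)/\hat s\le1/M^2$,

$$\hat\sigma_{\rm ex}\ge\frac{\mathcal N}{2}\big[1+(1-z)^2\big](\ln2500-0.01)>42\,\hat\sigma_{\rm ann}.\tag{7}$$

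The last step uses $1+y^2\ge1.8\,y^2(3-2y)$ for $y=1-z$. The difference of the two sides has its minimum, $0.026$, at $y=22/27$.

For identical flavors a second diagram interferes, with relative color factor $1/3$. For any two amplitudes,

$$|X|^2+|Y|^2+\tfrac23\,{\rm Re}\,XY^*\ \ge\ \max\Big\{\tfrac89|X|^2,\ \tfrac23\big(|X|^2+|Y|^2\big)\Big\}.\tag{8}$$

For $z\le0.98$, the windows for emission from the two beams are disjoint, because their $Q^2$ values sum to $\hat s-M^2>2(100\text{ GeV})^2$. Interference therefore costs at most a factor $8/9$.

For $z>0.98$ we have $\hat\sigma_{\rm ann}\le2\times10^{-4}\mathcal N$, while $4<Q^2<8$ GeV$^2$ alone gives $\hat\sigma_{\rm ex}>0.34\,\mathcal N$. The ratio exceeds 1000 even after the factor $2/3$. We neglect only the sliver $\hat s-M^2<8$ GeV$^2$, where $\hat\sigma_{\rm ann}<10^{-10}\mathcal N$.

We assume two valence properties of the proton for each flavor: $q\ge\bar q$ and $u+\bar u\ge q+\bar q$. With subscripts for the two momentum fractions, they imply

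$$(q+\bar q)_1(u+\bar u)_2+(1\leftrightarrow2)\ \ge\ 2(q+\bar q)_1(q+\bar q)_2\ \ge\ 4(q_1\bar q_2+\bar q_1q_2).\tag{9}$$

The left side is the luminosity for exchange. The luminosity for annihilation into $T$ or $\bar T$ is $2(q_1\bar q_2+\bar q_1q_2)$. Hence

$$\sigma_{\rm ex}/\sigma_{\rm ann}>2\times\tfrac89\times42>74 .\tag{10}$$

For the decay we use the Kroll–Wada formula [8], with $\beta_\ell^2=1-4m_\ell^2/q^2$:

$$\frac{1}{\Gamma_{t\gamma}}\frac{d\Gamma_{t\ell\ell}}{dq^2}=\frac{\alpha}{3\pi q^2}\,\frac{\beta_\ell(3-\beta_\ell^2)}{2}\,\frac{\Phi(q^2)}{\Phi(0)},\qquad \Phi=\sqrt{\lambda_+\lambda_-}\sum_\pm\big(2|h_\perp^\pm|^2+|h_0^\pm|^2\big).\tag{11}$$

By Table I, both dipoles satisfy $\Phi(q^2)/\Phi(0)\le\sqrt{1-v}\,(1+v/2)\le1$, and so does any mixture of them. The lepton factor is also at most one. With $m=172.5$ GeV,

$$\frac{\Gamma_{tee}+\Gamma_{t\mu\mu}}{\Gamma_{t\gamma}}\le\frac{\alpha}{3\pi}\sum_{\ell}\ln\frac{(M-m)^2}{4m_\ell^2}<\frac{43.8\,\alpha}{3\pi}<\frac1{27.5}.\tag{12}$$

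For the dimension-6 operators, $h_\perp$ vanishes at $q^2=0$. Combining Eqs. (10) and (12) gives our first result:

$$\boxed{\ \sigma_{t\gamma}>2000\,\sigma_{\ell\ell}\ \ \text{(dimension 5)},\qquad\sigma_{t\gamma}=0\ \ \text{(dimension 6)}.\ }\tag{13}$$

Any cuts included in the definition of $\sigma_{\ell\ell}$ only increase the ratio.

*Polarization of $T$.* In the $T$ rest frame, a factor $p_\mp\cdot k_i$ in Eq. (4) describes a state fully polarized along $\pm\hat{\mathbf k}_i$. The polarization $\mathbf P$ of each event is therefore fixed by the beams and the recoil jet.

Let $\mathbf e$ be the direction of $T$ in the partonic center-of-mass frame. In that frame beam $a$ points along $C\mathbf e+S\mathbf e_\perp$, with $S=\sin\Theta$. After boosting to the $T$ frame, the jet $k_j$ points along $-\mathbf e$, and

$$k_{a,b}\propto\Big(1+z\mp(1-z)C;\ \big[\pm(1+z)C-(1-z)\big]\mathbf e\pm2\sqrt z\,S\,\mathbf e_\perp\Big),\qquad k_j\cdot k_{a,b}\propto1\pm C .$$

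For annihilation, Eq. (4) then gives the angular distribution $w$ and the polarization

$$w=1+z\mp(1-z)C^2,\qquad \mathbf P=\frac{\big[(1+z)C^2\mp(1-z)\big]\mathbf e+2\sqrt z\,SC\,\mathbf e_\perp}{w},\tag{14}$$

where the upper sign is for dimension 5. In both cases $1-P^2=4zS^2/w^2$.

For dimension 5, $w=2z+(1-z)S^2$, so $S^2/w$ is concave in $S^2$. The uniform average of $S^2$ over $C$ is $2/3$, and Jensen's inequality gives

$$\langle P^2\rangle\ge1-\frac{6z}{(1+2z)^2}\ge\frac14\qquad\text{(dimension 5, annihilation)}.\tag{15}$$

In the full dimension-5 sample, events with a forward jet do better. As the jet approaches a beam, the photon pole dominates and $\hat{\mathbf k}_1$ and $\hat{\mathbf k}_2$ coincide, so $P\to1$.

For dimension 6 we can include every $2\to2$ channel. The spinor structure of an amplitude is fixed by which massless leg has helicity opposite to the other two, so interfering diagrams are proportional. Since both beams are protons, the rate at fixed $\hat s$ is a nonnegative combination of

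$$(p_+\cdot k_a)(k_b\cdot k_j)+(a\leftrightarrow b)\qquad\text{and}\qquad(p_+\cdot k_j)(k_a\cdot k_b).$$

The first is described by Eq. (14). The second is isotropic and has $\mathbf P=\mathbf e$.

Define $\mathbf V=C(C\mathbf e+S\mathbf e_\perp)$. For the first structure, $\mathbf P\cdot\mathbf V=C^2[1+2(\sqrt z-z)S^2/w]$. For the second, $\mathbf P\cdot\mathbf V=C^2$. Every mixture thus has $\mathbf P\cdot\mathbf V\ge C^2=V^2$, and hence $P^2\ge C^2$. Both angular distributions are nondecreasing in $C^2$, so

$$\langle P^2\rangle\ge\langle C^2\rangle\ge\frac13\qquad\text{(dimension 6, any PDFs)}.\tag{16}$$

The chiral production vertex therefore polarizes $T$ even though the beams are unpolarized.

*Spin transfer.* Choose the decay axes so that the $\ell^-$ direction in the dilepton frame is $(s,0,c)$, where $s=\sin\theta$ and $c=\cos\theta$. The lepton tensor is proportional to $q^2$ times the projector onto $(c,0,-s)$ and $(0,1,0)$. For these two polarizations, Eq. (3) gives

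$$A_1=-sh_0^++ch_\perp^-\sigma_x+ich_\perp^+\sigma_y-sh_0^-\sigma_z,\qquad A_2=-ih_\perp^+\sigma_x+h_\perp^-\sigma_y .$$

Let $\mathbf n$ be the direction of a spin analyzer of power $\kappa$ in the top rest frame, reached by a boost along $z$. The charged lepton has $\kappa=1$, and hadronic decays allow $\kappa\simeq0.64$ [13]. For $\bar T$, both $\kappa$ and $\mathbf P$ change sign, so the two charges can be combined. The rate is $\sqrt{\lambda_+\lambda_-}/q^2$ times

$$\tfrac12\sum_{j=1,2}{\rm tr}\big[(1+\kappa\,\mathbf n\cdot\boldsymbol\sigma)A_j(1+\mathbf P\cdot\boldsymbol\sigma)A_j^\dagger\big]=W\big[1+\mathbf U\cdot\mathbf P+\kappa\,\mathbf U'\cdot\mathbf n+\kappa\,n_iD_{ik}P_k\big],$$

where $W,\mathbf U,\mathbf U'$ and $D$ depend only on $q^2$ and $\theta$.

For $A=\alpha_0+\boldsymbol\alpha\cdot\boldsymbol\sigma$ one has $\tfrac12{\rm tr}(\sigma_iA\sigma_iA^\dagger)=|\alpha_0|^2+2|\alpha_i|^2-|\boldsymbol\alpha|^2$, with no sum on $i$. Writing $\Delta_{\perp,0}=|h^+_{\perp,0}|^2-|h^-_{\perp,0}|^2$, we obtain

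$$W=\sum_\pm\big[(1+c^2)|h_\perp^\pm|^2+s^2|h_0^\pm|^2\big],\quad WD_{xx}=s^2(\Delta_0+\Delta_\perp),\quad WD_{yy}=s^2(\Delta_0-\Delta_\perp).\tag{17}$$

Phase space is uniform in $\mathbf n$ and in the direction of $\mathbf P$ relative to the decay axes. Terms odd in either vector average to zero. Any observable $g=G_x(\theta)n_xP_x+G_y(\theta)n_yP_y$ therefore has

$$\langle g\rangle=\frac{\kappa\langle P^2\rangle}{9}\langle G_xD_{xx}+G_yD_{yy}\rangle,\qquad\langle g^2\rangle=\frac{\langle P^2\rangle}{9}\langle G_x^2+G_y^2\rangle .\tag{18}$$

Averaged over $c$, $W(3D_{xx}-D_{yy})$ equals $\frac43(2\Delta_\perp+\Delta_0)$, while $W$ equals $\frac23\sum_\pm(2|h_\perp^\pm|^2+|h_0^\pm|^2)$. This gives the sum rule

$$\langle3n_xP_x-n_yP_y\rangle=\frac29\,\kappa\langle P^2\rangle\,\frac{\Gamma_+-\Gamma_-}{\Gamma_++\Gamma_-},\tag{19}$$

where $\Gamma_\pm$ are the even and odd contributions to the dilepton width in any chosen range of $q^2$. It measures the parity content for any masses and form factors, without knowledge of the operator dimension.

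### Statistical Analysis

*Dimension.* Ref. [2] reports an expected 95% CL limit of about 20 fb on a singly produced 1 TeV $t\gamma$ resonance. This is a detector-level result. It uses the same energy, luminosity and 50% background uncertainty as Ref. [3].

Its signal, $gu\to T\to t\gamma$, has the same spin structure as $\gamma u\to T\to t\gamma$ for the couplings of Eq. (1). The two differ in rapidity distribution and accompanying radiation. Let $\varepsilon$ be the ratio of their selection efficiencies, photon-induced over gluon-induced.

Under the dimension-6 hypothesis there is no $t\gamma$ peak. By Eq. (13), the median experiment then rejects the dimension-5 hypothesis with the same $\sigma_{\ell\ell}$ whenever

$$\boxed{\ \sigma_{\ell\ell}\ge\frac{20\text{ fb}}{2000\,\varepsilon}=\frac{0.01\text{ fb}}{\varepsilon}.\ }\tag{20}$$

In the Gaussian approximation [14], a signal at the expected limit has median significance $1.96\sigma$, so the reverse test also reaches $p<0.05$. We expect $\varepsilon$ to be near one but have not computed it. Equation (20) improves on 0.1 fb for every $\varepsilon>0.1$.

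*Event counts.* For the remaining tests, consider two Poisson hypotheses with intensities $\nu_0,\nu_1$ and the same expected yield $N$. Define $H=\frac12\int(\sqrt{\nu_0}-\sqrt{\nu_1})^2$. Summing over multiplicities, their laws satisfy $\int\sqrt{d\mathbb P_0\,d\mathbb P_1}=e^{-H}$.

We apply the Bhattacharyya argument [15]. A likelihood ratio test with threshold $\tau$, size $p$ and miss probability $\beta$, with ties randomized, obeys

$$2\sqrt{\tau p\beta}\le\tau p+\beta=\int\min(\tau\,d\mathbb P_0,d\mathbb P_1)\le\sqrt\tau\,e^{-H}.$$

Setting $\beta=1/2$ shows that the median $p$-value in either direction is at most $e^{-2H}/2$. Thus $H\ge\frac12\ln10\simeq1.151$ guarantees a median separation at 95% CL, with no large-sample approximation. The usual Gaussian estimate, $Z^2\simeq8H$, requires only $H\simeq0.338$.

For any observable $g$, the inequality $(\sqrt{\nu_0}+\sqrt{\nu_1})^2\le2(\nu_0+\nu_1)$ and Cauchy–Schwarz give

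$$H\ge\frac14\int\frac{(\nu_0-\nu_1)^2}{\nu_0+\nu_1}\ge\frac N4\,\frac{(\langle g\rangle_0-\langle g\rangle_1)^2}{\langle g^2\rangle_0+\langle g^2\rangle_1}.\tag{21}$$

*Parity from the spin.* Compare any even decay vertex with any odd one, with the same production. Let $f_\pm$ be the fractions of their widths due to $h_0$, and let $f=(f_++f_-)/2$. The uniform averages of $s^2$, $s^4$ and $s^6$ are $2/3$, $8/15$ and $16/35$. Equation (17) then gives

$$\langle s^2D_{xx}\rangle_\pm=\pm\tfrac25(1+f_\pm),\qquad\langle s^2D_{yy}\rangle_\pm=\pm\tfrac25(3f_\pm-1),\qquad\langle s^4\rangle_\pm=\tfrac8{35}(2+f_\pm).$$

Choose $G_x=(1+f)s^2$ and $G_y=(3f-1)s^2$, and put $\Lambda=(1+f)^2+(3f-1)^2$. By Eq. (18),

$$\langle g\rangle_+-\langle g\rangle_-=\frac{4\kappa\langle P^2\rangle\Lambda}{45},\qquad\langle g^2\rangle_++\langle g^2\rangle_-=\frac{16\langle P^2\rangle\Lambda(2+f)}{315}.$$

Inserting these in Eq. (21) gives our second result:

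$$\boxed{\ \frac HN\ge\frac{\kappa^2\langle P^2\rangle}{36}\cdot\frac{14(1-2f+5f^2)}{5(2+f)}\ge\frac{\kappa^2\langle P^2\rangle}{36}.\ }\tag{22}$$

The last step is equivalent to $70f^2-33f+4\ge0$, which holds because the discriminant is $-31$. The bound is independent of the form factors, of $m/M$ and of any cut on $q^2$.

*Parity from the dilepton mass.* If the production vertex also conserves parity, then $\mathbf P=0$. The $q^2$ spectrum does not depend on the production and still separates the operators.

Take $(M+m)^2=2(M-m)^2$, which corresponds to $M=1005$ GeV. Require $v>10^{-3}$, or $m_{\ell\ell}>26$ GeV. By Eq. (11) and Table I, the spectrum is $\sqrt R$ times the weight in Table II, with $R=(1-v)(2-v)$.

The moments follow from $J_n=\int_0^1v^n\sqrt R\,dv$. Direct integration gives $J_0=[3\sqrt8-\ln(3+\sqrt8)]/8$. Integrating the derivative of $v^nR^{3/2}$ gives

$$(n+3)J_{n+1}=(3n+\tfrac92)J_n-2nJ_{n-1}-\sqrt8\,\delta_{n0}.$$

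Thus $J_0,\dots,J_4=0.84032,\ 0.31767,\ 0.17547,\ 0.11434,\ 0.08181$. The cut at $v_0=10^{-3}$ lowers $J_0$ to $0.83890$ and changes the others by less than $10^{-6}$. For the dipoles we also need

$$\int_{v_0}^1\frac{\sqrt R}{v}\,dv=\sqrt2\Big(\ln\frac8{v_0}-1+\frac{3v_0}4\Big)-\frac32\ln(3+\sqrt8)+O(v_0^2)=8.6525 .$$

**Table II.** Dilepton mass spectra and their moments.

| Operator | Weight | $\langle v\rangle$ | $\langle v^2\rangle$ |
|---|---|---|---|
| MDM | $(1-v)(4+v)/v$ | 0.0701 | 0.0198 |
| EDM | $(4-v^2)/v$ | 0.0927 | 0.0337 |
| CR | $1-v^2$ | 0.3065 | 0.1412 |
| Anapole | $(2-v)(1+2v)$ | 0.4093 | 0.2326 |

For each pair of operators we apply Eq. (21), with $g$ equal to $v$ minus the midpoint of the two means. Table III collects these bounds together with those from Eqs. (15), (16) and (22).

**Table III.** Expected $t\ell^+\ell^-$ yields sufficient for a median $p\le0.05$, at parton level and without background. The $m_{\ell\ell}$ rows hold for any production at $M=1005$ GeV. The spin rows hold at any mass with $\kappa=1$, and their yields scale as $1/\kappa^2$.

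| Hypotheses | Method | Lower bound on $H/N$ | Guaranteed $N$ | Gaussian estimate |
|---|---|---|---|---|
| Either dipole vs. CR or anapole | $m_{\ell\ell}$ | 0.119 | 10 | – |
| CR vs. anapole | $m_{\ell\ell}$ | 0.0224 | 52 | 15 |
| CR vs. anapole | spin, all channels | 1/108 | 125 | 37 |
| MDM vs. EDM | $m_{\ell\ell}$ | 0.0031 | 372 | 110 |
| MDM vs. EDM | spin, annihilation | 1/144 | 166 | 49 |
| MDM vs. EDM | spin, forward limit $P=1$ | 1/36 | 42 | 12 |

For scale, the 0.1 fb threshold of Ref. [3] corresponds to 30 produced events.

## Discussion

The gain in Eq. (20) comes from using a different channel at the same masses and couplings. It relies on the published limit of Ref. [2], on the ratio $\varepsilon$, and on identifying the signal of Ref. [3] with the annihilation process shown there. If $\sigma_{\ell\ell}$ were defined to include photon exchange as well, only the decay factor of Eq. (12) would be guaranteed, and that bound alone does not improve on 0.1 fb. With the stated definition, Eq. (13) is conservative, since it does not exploit the size of the valence excess and omits elastic photons.

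The yields in Table III are not detector-level projections. A known background of $B$ events adds $2(B/N)\langle g^2\rangle_B$ to the last denominator of Eq. (21). If its second moment equals the mean of the two signal values, the bound on $H$ is multiplied by the purity $N/(N+B)$. Laboratory cuts, resolution, background uncertainties and higher orders require a simulation. A dipole analysis must also use the polarization of the sum of the production channels, in which exchange dominates.

The two parity tests are complementary. The mass spectrum needs only the lepton pair, but Table I shows that the even and odd spectra merge as $m/M\to0$. The spin test needs the top decay and a polarized $T$, and its power per event stays above Eq. (22) at every mass. This matters as pair production searches [4,5] move attention to heavier partners.

## Conclusions

For a 1 TeV top partner, the dimension-5 signal of Ref. [3] implies a $t\gamma$ resonance more than 2000 times larger, while the dimension-6 signal implies none. With the published $t\gamma$ sensitivity in 300 fb$^{-1}$ and equal selection efficiencies, the cross section needed to separate them falls from about 0.1 fb to 0.01 fb.

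Operators of equal dimension coincide when they are written with a right-handed top. In their parity-definite form they can be separated with unpolarized beams. At parton level and near 1 TeV, 52 events suffice to separate the charge radius from the anapole. With the chiral production vertex of Ref. [3] and a leptonic top decay, 166 annihilation events separate the magnetic from the electric dipole at any mass.
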